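\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb,amsfonts}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage[hmargin=1.2in,vmargin=1.2in]{geometry}

\title{MDS symbol-pair codes of super-linear length and connection with short cycles in graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{conj}[lemma]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\def\F{\mathbb{F}}
\def\Z{\mathbb{Z}}
\def\bc{{\bf c}}
\def\bv{{\bf v}}
\def\bo{{\bf 0}}
\def\wt{{\rm wt}}
\def\SL{{\rm SL}}

\begin{document}

\maketitle

\begin{abstract}
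A symbol-pair code is called MDS if it meets the Singleton-type bound for the symbol-pair read channel. For pair distance $d=5,6$, there are $q$-ary MDS symbol-pair codes of length about $q^2$, far beyond the length of Reed-Solomon codes. For fixed $d\ge 7$, many families have been constructed, but to our knowledge all of them have length $O(q)$.

\smallskip
In this paper, we show that linear MDS symbol-pair codes of super-linear length exist for every pair distance and over every sufficiently large finite field. We obtain length $\Omega(q^2)$ for $d=7$, $q^{2-o(1)}$ for $d=8$, $\Omega(q^{3/2})$ for $d=9,10$, $q^{3/2-o(1)}$ for $d=11$, and $\Omega_d(q^{1+7/(3d-7)})$ for $d\ge 12$. For every $d\ge7$ this exceeds by a power of $q$ what a random parity-check matrix gives. For $d=7$, longer linear codes would require caps in ${\rm PG}(4,q)$ of a larger order of magnitude than any known. Following the approach of Xing and Yuan to locally recoverable codes, we use Vandermonde parity checks in which the evaluation points are repeated. The MDS property then becomes equivalent to a condition on the short cycles of a graph with ordered edges.
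\end{abstract}

\section{Introduction}
Symbol-pair codes were introduced by Cassuto and Blaum \cite{CB} for high-density storage devices whose read head cannot separate adjacent symbols. When a word $(c_0,\dots,c_{n-1})$ is stored, the device reads the overlapping pairs $(c_0,c_1),(c_1,c_2),\dots,(c_{n-1},c_0)$. The pair distance of two words is the number of these pairs in which they differ. Chee, Ji, Kiah, Wang and Yin \cite{CJKWY} proved that a $q$-ary code $C$ of length $n$ and minimum pair distance $d$ satisfies
\begin{equation}\label{eq:singleton}
|C|\le q^{\,n-d+2}.
\end{equation}
If equality holds, $C$ is called an MDS symbol-pair code. As in the Hamming metric, the basic question is how long such a code can be for given $q$ and $d$.

\subsection{Known results}
Classical MDS codes give MDS symbol-pair codes of length up to $q+1$, and interleaving doubles this length for even $d$ \cite{CJKWY}. For small pair distance much more is possible. The length is unbounded for $d\le 4$ \cite{CJKWY}. For $d=5,6$, codes of length about $q^2$ were obtained from constacyclic codes by Kai, Zhu and Li \cite{KZL} and from projective geometry by Ding, Ge, Zhang, Zhang and Zhang \cite{DGZZZ}. In particular, a linear MDS symbol-pair code with $d=5$ exists exactly when $5\le n\le q^2+q+1$ \cite{DGZZZ}.

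The picture is different for $d\ge 7$. Elliptic curves give length about $q+2\sqrt q$ for general $d$ \cite{DGZZZ}. Li and Ge \cite{LG} found individual cyclic codes with $d=7$ by an algorithm. Repeated-root cyclic codes over $\F_p$ give small multiples of $p$, such as length $3p$ for $d=7,8$ \cite{CLL} and for $d=10,12$ \cite{ML}. Further families come from matrix-product codes \cite{LELP}, and cyclic constructions are still being studied \cite{HZWL}. To the best of our knowledge, there is no $d\ge 7$ for which a family with $n/q\to\infty$ was known. This leaves open whether super-linear length is an accident of the distances $d\le 6$.

Super-linear length is known in the opposite regime, where the dimension rather than the distance is fixed. There Chee et al.\ \cite{CJKWY} write the symbols of a classical MDS codeword along an Euler tour of a graph of large girth. The rate of these codes tends to $0$. Their construction does not transfer to fixed $d$ by duality, since the dual of an MDS symbol-pair code need not be MDS.

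\subsection{Our results, comparison and a conjecture}
We show that super-linear length occurs for every pair distance.

\begin{theorem}\label{thm:main}
Fix $d\ge 7$ and let $q$ be a sufficiently large prime power. Then there is a $q$-ary linear MDS symbol-pair code of pair distance $d$ and length $n$ for every $n$ with $d\le n\le n_0$, where
\begin{enumerate}
\item[{\rm (i)}] $n_0=\Omega(q^2)$ for $d=7$, and $n_0=q^{2-o(1)}$ for $d=8$;
\item[{\rm (ii)}] $n_0=\Omega(q^{3/2})$ for $d=9,10$, and $n_0=q^{3/2-o(1)}$ for $d=11$;
\item[{\rm (iii)}] $n_0=\Omega_d\big(q^{1+\frac1{N-1}}\big)$ for $d\ge 12$, where $N$ is the least integer with $N+1+2\left\lfloor\frac{2N+4}{3}\right\rfloor\ge d$. In particular, $n_0=\Omega_d\big(q^{1+\frac{7}{3d-7}}\big)$.
\end{enumerate}
The codes in {\rm (i)} and {\rm (ii)} are explicit. Those in {\rm (iii)} are found by a randomized algorithm in expected time polynomial in $q$.
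\end{theorem}

Throughout the paper we put $t=\lfloor\frac{d-1}2\rfloor$. Besides the known codes, a natural benchmark is a random parity-check matrix. We have not found this benchmark in the literature, so we work it out in Proposition \ref{prop:gv}. It gives length $\Omega_d(q^{1+1/(t-1)})$, which is already super-linear. Theorem \ref{thm:main} improves on it by a power of $q$ for every $d\ge 7$. The table lists the exponents of $q$, with $o(1)$ terms omitted.

\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|cccccccc}
$d$ & $7,8$ & $9,10$ & $11$ & $12$ & $13$ & $14$ & $15,16$ & large\\ \hline
known families & $1$ & $1$ & $1$ & $1$ & $1$ & $1$ & $1$ & $1$\\
random matrix & $3/2$ & $4/3$ & $5/4$ & $5/4$ & $6/5$ & $6/5$ & $7/6$ & $\approx 1+\frac2d$\\
Theorem \ref{thm:main} & $2$ & $3/2$ & $3/2$ & $4/3$ & $4/3$ & $5/4$ & $6/5$ & $\approx 1+\frac7{3d}$
\end{tabular}
\end{center}

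We do not determine the maximum length. An MDS symbol-pair code has Hamming distance at least $t+1$ and redundancy $d-2$, so the sphere-packing bound gives $n=O_d(q^{3+O(1/d)})$, and we know nothing substantially better. Still, our exponents are tight in two restricted senses. First, for $d=7$ the columns of a parity-check matrix form a cap in ${\rm PG}(4,q)$, and the largest caps we know of in this space have size $O(q^2)$ (see \cite{EB}). Second, for $d=7,8,9,10,11,13$ the exponents are the best possible for parity-check matrices of our type (Proposition \ref{prop:upper}). For general $d$, such matrices have length $O_d(q^{1+1/\lfloor t/2\rfloor})$. This suggests the following analogue of a conjecture in \cite{XY}.

\begin{conj}
There is an absolute constant $c$ such that every $q$-ary linear MDS symbol-pair code of pair distance $d\ge 5$ has length $O_d(q^{1+c/d})$.
\end{conj}

\subsection{Our techniques}
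Our starting point is the construction of optimal locally recoverable codes by Xing and Yuan \cite{XY}, which extends that of Jin \cite{Jin}. They allow the same evaluation point to occur in many columns of a Vandermonde-type parity-check matrix. A short linear dependency must then cancel at each evaluation point separately, and so it comes from a short cycle. In this way the length is limited by the number of edges of a hypergraph on $\F_q$, and no longer by $q$.

To apply this idea to the pair metric, we observe that a run of $\ell$ consecutive nonzero symbols has pair weight $\ell+1$, and that a connected graph with $\ell$ edges has at most $\ell+1$ vertices. We therefore index the coordinates by the edges of a graph on $\F_q$, listed so that consecutive edges meet. The column of the edge $\{a,b\}$ is the difference of the Vandermonde vectors at $a$ and $b$. A word of pair weight less than $d$ then involves fewer than $d$ evaluation points, which is exactly the number that $d-2$ parity checks can handle. It follows that the code is MDS if and only if every cycle has pair weight at least $d$.

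The pair weight of a cycle is its length plus the number of runs into which the ordering breaks it. So we must choose the ordering as well as the graph. For $d\le 11$ we do this explicitly, using Behrend's sets in the manner of Ruzsa and Szemer\'edi \cite{RS} for $d=8,11$. For larger $d$ we order the edges at random, by means of the local lemma. This needs a graph of large girth in which the cycles somewhat longer than the girth are no more numerous than in a random graph. We obtain such graphs from $\SL_2$ over a polynomial ring. The trace argument for the girth goes back to Margulis \cite{Mar} and Lubotzky, Phillips and Sarnak \cite{LPS}, and the cycle count adapts the lattice point count of Sarnak and Xue \cite{SX}.

\subsection{Organization}
Section 2 collects the definitions and the results that we quote. In Section 3, we prove the criterion for our parity-check matrices to define MDS symbol-pair codes. Section 4 treats random matrices and random orderings, together with an algorithm for finding the latter. In Section 5, we derive upper bounds for our matrices, construct the required graphs and prove Theorem \ref{thm:main}.

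\section{Preliminaries}
\subsection{Symbol-pair codes}
We write $[h]=\{1,\dots,h\}$, and we index the coordinates of $\F_q^n$ by $\Z_n$.

\begin{defn}
The pair weight of a set $I\subseteq\Z_n$ is
\[
\wt(I)=|\{i\in\Z_n:\; i\in I \mbox{ or } i+1\in I\}|.
\]
The pair weight of a word is that of its support. The pair distance of a nonzero linear code is the least pair weight of a nonzero codeword.
\end{defn}

Pair weight is monotone under inclusion, and $|I|\le\wt(I)\le 2|I|$. A run of $I$ is a maximal set of cyclically consecutive elements of $I$. If $I\ne\Z_n$ has $L$ runs, then
\begin{equation}\label{eq:runs}
\wt(I)=|I|+L.
\end{equation}

\begin{lemma}\label{lem:mds}
Let $n\ge d\ge 3$, and let $C$ be the null space of a $(d-2)\times n$ matrix over $\F_q$. If every nonzero word of $C$ has pair weight at least $d$, then $C$ is an MDS symbol-pair code of pair distance $d$.
\end{lemma}
\begin{proof}
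We have $\dim C\ge n-d+2>0$. Let $d'\ge d$ be the pair distance of $C$. By \eqref{eq:singleton}, $\dim C\le n-d'+2$. Hence $d'=d$ and $\dim C=n-d+2$.
\end{proof}

\subsection{Graphs and progression-free sets}
Graphs are simple unless we call them multigraphs. In a multigraph, two parallel edges form a cycle of length $2$. We identify a cycle with its set of edges. The girth is the least length of a cycle. We use the following three classical facts.

\begin{lemma}[Moore bound, see \cite{AHL}]\label{lem:moore}
For fixed $k\ge1$, a graph with $v$ vertices and girth greater than $2k$ has $O(v^{1+1/k})$ edges.
\end{lemma}

\begin{lemma}[Triangle removal lemma \cite{RS}]\label{lem:removal}
If a graph with $v$ vertices has $o(v^3)$ triangles, then all of them can be destroyed by deleting $o(v^2)$ edges.
\end{lemma}

\begin{lemma}[Behrend \cite{Beh}]\label{lem:behrend}
One can construct in time polynomial in $M$ a set $B\subseteq[M]$ of size $M^{1-o(1)}$ that is progression-free, i.e., $b+b'=2b''$ with $b,b',b''\in B$ implies $b=b'=b''$.
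\end{lemma}

\subsection{The local lemma}
\begin{lemma}\label{lem:lll}
Consider finitely many independent random variables and finitely many bad events, each determined by at most $d$ of the variables. Suppose that, for each variable, the probabilities of the bad events involving it sum to at most $\frac1{8d}$. Then some assignment of the variables avoids all bad events. Such an assignment is found by the Moser-Tardos algorithm, and the expected number of resampling steps is at most the number of variables.
\end{lemma}
\begin{proof}
Put $x_A=2\Pr[A]\le\frac14$ for each bad event $A$. The product of $1-x_B$ over the events $B$ sharing a variable with $A$ is at least $1-d\cdot\frac{2}{8d}>\frac12$. So $\Pr[A]$ is at most $x_A$ times this product, which is the hypothesis of the Lov\'asz local lemma and of \cite[Theorem 1.2]{MT}. The latter bounds the expected number of steps by $\sum_A x_A/(1-x_A)\le 4\sum_A\Pr[A]$. This is at most the number of variables.
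\end{proof}

\section{A criterion on minimum pair distance}
For $a\in\F_q$, put $\bv(a)=(a,a^2,\dots,a^{d-2})^T$. A \emph{tour} of length $n$ is a sequence of two-element subsets $e_i=\{a_i,b_i\}$ of $\F_q$, indexed by $i\in\Z_n$, such that $e_i\cap e_{i+1}\neq\emptyset$ for all $i$. A tour need not be a walk, since many consecutive edges may share the same vertex. We regard $e_0,\dots,e_{n-1}$ as the edges of a multigraph on $\F_q$, so that each cycle is a subset of $\Z_n$ and has a pair weight. The code of the tour is the null space of the $(d-2)\times n$ matrix
\begin{equation}\label{eq:H}
H=\Big(\bv(a_0)-\bv(b_0),\ \bv(a_1)-\bv(b_1),\ \dots,\ \bv(a_{n-1})-\bv(b_{n-1})\Big).
\end{equation}

\begin{theorem}\label{thm:criterion}
Let $n\ge d\ge 5$. The code of a tour of length $n$ is an MDS symbol-pair code of pair distance $d$ if and only if every cycle $Z$ of the tour satisfies $\wt(Z)\ge d$.
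\end{theorem}
\begin{proof}
We start with the ``if'' direction. By Lemma \ref{lem:mds}, it is enough to rule out a nonzero codeword $\bc$ whose support $I$ has $\wt(I)\le d-1$. Suppose that $\bc$ is such a codeword. Then $I\ne\Z_n$, since $n\ge d$. Let $W=\bigcup_{i\in I}e_i$. Within a run of $I$, each edge after the first meets its predecessor, and so contributes at most one new vertex. A run of length $\ell$ therefore covers at most $\ell+1$ vertices. By \eqref{eq:runs},
\[
|W|\le\wt(I)\le d-1.
\]
For $z\in W$, put
\[
\lambda_z=\sum_{i\in I:\,a_i=z}c_i-\sum_{i\in I:\,b_i=z}c_i.
\]
The equation $H\bc^T=\bo$ says that $\sum_{z\in W}\lambda_zz^j=0$ for $1\le j\le d-2$. Moreover $\sum_{z\in W}\lambda_z=0$, because each $c_i$ is counted once with each sign. These $d-1$ equations form a Vandermonde system on at most $d-1$ distinct points. Hence $\lambda_z=0$ for all $z\in W$.

As $c_i\neq0$ for $i\in I$, no vertex of $W$ lies on exactly one edge of $I$. So $I$ is the edge set of a multigraph of minimum degree at least $2$, and it contains a cycle $Z$. Then $\wt(Z)\le\wt(I)\le d-1$, contrary to the assumption.

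For the ``only if'' direction, let $Z$ be a cycle with vertices $z_1,\dots,z_w,z_{w+1}=z_1$ in order. Then $\sum_{j=1}^w\big(\bv(z_j)-\bv(z_{j+1})\big)=\bo$. Thus there is a codeword with entries $\pm1$ on $Z$ and $0$ elsewhere, and so $\wt(Z)\ge d$.
\end{proof}

It is easier to order the edges in many separate pieces than in one cyclic sequence. We now show that this is enough.

\begin{defn}\label{def:chain}
A \emph{chain} is a nonempty sequence of distinct edges in which any two consecutive edges share a vertex. A \emph{chain system} is a graph whose edges are partitioned into chains. We require that the number of chains and the length of each chain are at most the number of vertices. For a cycle $Z$, let $s(Z)$ be the number of pairs of edges of $Z$ that are consecutive in some chain. The system is \emph{$d$-admissible} if
\begin{equation}\label{condition}
2|Z|-s(Z)\ge d\qquad\mbox{for every cycle $Z$.}
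\end{equation}
\end{defn}

A $d$-admissible system is also $d'$-admissible for all $d'\le d$.

\begin{theorem}\label{thm:chain}
Let $d\ge5$, and suppose that there is a $d$-admissible chain system with $v$ vertices and $n_0$ edges. Then for every prime power $q\ge 3dv$ and every $n$ with $d\le n\le n_0$, there is a $q$-ary linear MDS symbol-pair code of length $n$ and pair distance $d$.
\end{theorem}
\begin{proof}
Let the chains be $P_1,P_2,\dots$. Let $k\ge0$ be the largest integer with $\sum_{i=1}^k(|P_i|+d)\le n$, and put $R=n-\sum_{i=1}^k(|P_i|+d)$. Since $n\le n_0$, the chain $P_{k+1}$ exists, and $R<|P_{k+1}|+d\le v+d$.

If $k=0$, then $n<v+d\le q$. We take as our tour the edges of a single cycle of length $n$. Its pair weight is $n\ge d$, so Theorem \ref{thm:criterion} applies.

Now let $k\ge1$. For each $i\in[k]$, join a vertex of the last edge of $P_i$ to a vertex of the first edge of the next chain by a path $Q_i$ whose inner vertices are new. Here the chain after $P_k$ is $P_1$, and $Q_i$ is closed if its two ends coincide. We give $Q_1,\dots,Q_{k-1}$ length $d$ and $Q_k$ length $d+R$. Altogether we use at most $v+k(d-1)+R\le(d+1)v+d\le q$ vertices, which we identify with distinct elements of $\F_q$. Then $P_1,Q_1,\dots,P_k,Q_k$ is a tour of length $n$.

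Let $Z$ be a cycle of this tour. If $Z$ contains an edge of some $Q_i$, then it contains all of $Q_i$, because the inner vertices of $Q_i$ have degree $2$. In this case $\wt(Z)\ge|Z|\ge d$. Otherwise $Z$ is a cycle of the chain system. Two of its edges are consecutive in the tour exactly when they are consecutive in a chain. So $Z$ has $|Z|-s(Z)$ runs, and $\wt(Z)=2|Z|-s(Z)\ge d$. The result follows from Theorem \ref{thm:criterion}.
\end{proof}

Most of our chain systems are \emph{star systems}. By this we mean that the graph is bipartite, the vertices on one side are called centers, and each chain consists of all the edges at one center. A cycle $Z$ of length $2j$ in a star system passes through $j$ centers. The number $s(Z)$ counts the centers at which its two edges are consecutive. In particular,
\begin{equation}\label{eq:star}
s(Z)\le j\qquad\mbox{and}\qquad 2|Z|-s(Z)\ge 3j.
\end{equation}

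\section{Random and algorithmic constructions}
We first record what can be achieved by a parity-check matrix without any structure.

\begin{prop}\label{prop:gv}
For every $d\ge5$ there is $c>0$ such that, for all sufficiently large prime powers $q$ and all $n$ with $d\le n\le cq^{1+\frac1{t-1}}$, there is a $q$-ary linear MDS symbol-pair code of length $n$ and pair distance $d$.
\end{prop}
\begin{proof}
Choose $n$ columns independently and uniformly from $\F_q^{d-2}$. For each nonempty $I\subseteq\Z_n$ with $\wt(I)\le d-1$, consider the bad event that the columns in $I$ are linearly dependent. If $I$ has $L$ runs, then $|I|\le d-1-L$ and $L\le t$. Up to scalars there are at most $2q^{|I|-1}$ possible dependencies, so the event has probability at most $2q^{|I|-1-(d-2)}\le 2q^{-L}$.

A given coordinate lies in at most $d^2(dn)^{L-1}$ such sets with $L$ runs. Hence, for $c\le1$, the probabilities of the bad events involving a given column sum to at most
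\[
\sum_{L=1}^t2d^{L+1}n^{L-1}q^{-L}\le\frac{2d^2}{q}+2td^{t+1}c.
\]
This is less than $\frac1{8d}$ when $c$ is small and $q$ is large. Now apply Lemmas \ref{lem:lll} and \ref{lem:mds}.
\end{proof}

To do better, we fix a graph and use randomness only to select and order its edges. The girth makes every cycle long, and the random ordering breaks every short cycle into many runs. By \eqref{eq:runs}, the two contributions add up.

\begin{theorem}\label{thm:order}
For every $d\ge5$ and $K\ge1$ there is $\epsilon>0$ with the following property. Let $g$ and $N$ be positive integers with $d\le g+N+1$. Let $G$ be a $D$-regular bipartite graph with sides $X$ and $Y$, where $D\ge1/\epsilon$, such that
\begin{enumerate}
\item[{\rm (a)}] the girth of $G$ is at least $g$; and
\item[{\rm (b)}] for every $w<d$, each edge of $G$ lies on at most $KD^{w-N}$ cycles of length $w$.
\end{enumerate}
Then $G$ contains a $d$-admissible star system with set of centers $X$ in which every chain has $h=\lfloor\epsilon D\rfloor$ edges. For fixed $d$ and $K$, it can be found in expected time polynomial in the size of $G$.
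\end{theorem}
\begin{proof}
Put $\epsilon=\big(8d(1+d^24^dK)\big)^{-1}$. We call the elements of $X\times[h]$ slots. For each slot $(a,i)$, let $\xi_{a,i}$ be a uniformly random edge of $G$ at $a$, all choices being independent. The chain at $a$ will be $(\xi_{a,1},\dots,\xi_{a,h})$. There are two kinds of bad events.

An event of the first kind is that $\xi_{a,i}=\xi_{a,i'}$ for some fixed $a$ and $i\ne i'$. It has probability $1/D$. So the events of this kind involving a given slot have total probability at most $h/D\le\epsilon$.

To define the second kind, let $Z$ be a cycle of $G$ of length $w=2j<d$. A placement of $Z$ assigns distinct slots to the edges of $Z$, where an edge at $a\in X$ receives a slot of the form $(a,i)$. Call a center of $Z$ tight if its two edges receive slots $(a,i)$ and $(a,i+1)$ for some $i$. If there are $s$ tight centers, put $L=w-s$. For each placement with $L\le N$, we have the bad event that each of its slots chooses the edge assigned to it. This event has probability $D^{-w}$.

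Fix a slot $(a,i)$ and the values of $w$ and $L$. We count the placements that use this slot. There are $D$ choices for the edge $e$ assigned to it. By (b), there are at most $KD^{w-N}$ choices for a cycle $Z$ through $e$. There are at most $2^j$ choices for the set of tight centers. The edges of $Z$ now fall into $L$ groups, namely a pair for each tight center and a singleton for each other edge. The group containing $e$ can be placed in at most $2$ ways, and each of the other groups in at most $2h$ ways. Hence the corresponding events have total probability at most
\[
D\cdot KD^{w-N}\cdot2^{j}\cdot2^{L}h^{L-1}\cdot D^{-w}\le 4^dK\,\epsilon^{L-1}D^{L-N}\le4^dK\epsilon,
\]
where we used $2\le j\le L\le N$. There are at most $d^2$ pairs $(w,L)$. So all the bad events involving a given slot have total probability at most $\epsilon(1+d^24^dK)=\frac1{8d}$. Each bad event involves at most $d$ slots. By Lemma \ref{lem:lll}, some outcome avoids them all.

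In this outcome the chosen edges are distinct, so they form a star system. Let $Z$ be a cycle of this system. If $|Z|\ge d$, then \eqref{condition} holds for $Z$ because $s(Z)\le|Z|/2$. If $|Z|<d$, then the slots of its edges form a placement with $s=s(Z)$. No bad event occurs, so $|Z|-s(Z)\ge N+1$. By (a),
\[
2|Z|-s(Z)\ge g+N+1\ge d.
\]
Thus the system is $d$-admissible. Finally, for fixed $d$ the bad events can be listed in polynomial time, so the algorithm in Lemma \ref{lem:lll} runs in expected polynomial time.
\end{proof}

\section{The connection with extremal graph theory}
\subsection{Upper bounds}
Since Theorem \ref{thm:criterion} is an equivalence, extremal results on graphs limit the length of the matrices \eqref{eq:H}.

\begin{prop}\label{prop:upper}
Fix $d\ge5$. If the code of a tour of length $n$ over $\F_q$ is an MDS symbol-pair code of pair distance $d$, then $n=O_d\big(q^{1+1/\lfloor t/2\rfloor}\big)$. If $d=8$, then $n=o(q^2)$.
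\end{prop}
\begin{proof}
Every cycle satisfies $2|Z|\ge\wt(Z)\ge d$. So the tour is a simple graph of girth greater than $t$, and the first claim follows from Lemma \ref{lem:moore}.

Let $d=8$. For $0\le i<\lfloor n/2\rfloor$, write $e_{2i}=\{x_i,y_i\}$ and $e_{2i+1}=\{y_i,z_i\}$. The vertex $y_i$ is the only common neighbor of $x_i$ and $z_i$ in the tour. Indeed, a second one would give a $4$-cycle with two consecutive edges, and its pair weight would be at most $7$.

Now form a tripartite graph on three copies of $\F_q$ by taking the union of the triangles $(x_i,y_i,z_i)$. These triangles are edge-disjoint, since the edges of the tour are distinct and $(x_i,z_i)$ determines $y_i$. There are no other triangles. To see this, note that any triangle $(x,y,z)$ has $(x,z)=(x_i,z_i)$ for some $i$, and that $y$ is then a common neighbor of $x_i$ and $z_i$ in the tour. So the graph has exactly $\lfloor n/2\rfloor\le q^2$ triangles, and $\lfloor n/2\rfloor$ deletions are needed to destroy them. Lemma \ref{lem:removal} gives $n=o(q^2)$.
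\end{proof}

The exponent in this bound is $2$ for $d=7,8$, it is $3/2$ for $9\le d\le 12$, and it is $4/3$ for $13\le d\le16$. It therefore matches Theorem \ref{thm:main} for $d=7,8,9,10,11,13$.

\subsection{Explicit constructions for $d\le 11$}
In this subsection $p$ is a large prime.

\begin{prop}\label{prop:seven}
There is an explicit $7$-admissible chain system with at most $2p$ vertices and $p(p-1)/2$ edges.
\end{prop}
\begin{proof}
Take the complete bipartite graph with centers $1,\dots,\frac{p-1}2$ and with $\Z_p$ as the other side. The chain at the center $a$ lists its neighbors in the order $0,a,2a,\dots,(p-1)a$. Consecutive neighbors of $a$ differ by $\pm a$, so no pair of elements of $\Z_p$ is consecutive at two different centers. Hence every $4$-cycle $Z$ has $s(Z)\le1$ and $2|Z|-s(Z)\ge7$. Longer cycles satisfy \eqref{condition} by \eqref{eq:star}.
\end{proof}

\begin{prop}\label{prop:eight}
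There is an explicit $8$-admissible chain system with $2p$ vertices and $p^{2-o(1)}$ edges.
\end{prop}
\begin{proof}
Let $M=\lfloor p/8\rfloor$, and let $B\subseteq[M]$ be as in Lemma \ref{lem:behrend}. The set $S=\{2M+2b-1:\,b\in B\}$ is progression-free and consists of odd integers between $2M$ and $4M$. Each $\sigma\in S$ is coprime to $2p$, so $0,\sigma,2\sigma,\dots,(2p-1)\sigma$ is a path on the vertex set $\Z_{2p}$. These paths are our chains. They are edge-disjoint because $S\subseteq[p-1]$, and together they have $(2p-1)|S|=p^{2-o(1)}$ edges. The graph is bipartite, since every $\sigma\in S$ is odd.

A cycle $Z$ is not a segment of a single chain, as the chains are paths. So $s(Z)\le|Z|-2$, which gives \eqref{condition} when $|Z|\ge6$. It remains to show that $s(Z)=0$ for every $4$-cycle. Otherwise some $x$ and $x+2\sigma$, with $\sigma\in S$, have a common neighbor $y\ne x+\sigma$. Then there are $\sigma',\sigma''\in S$ with $y=x\pm\sigma'$ and
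\[
2\sigma\equiv\pm\sigma'\pm\sigma''\pmod{2p}.
\]
The two sides differ by less than $16M\le2p$, so they are equal as integers. Since $2\sigma>4M$, both signs are positive. As $S$ is progression-free, $\sigma'=\sigma$ and $y=x+\sigma$. This is a contradiction.
\end{proof}

\begin{prop}\label{prop:eleven}
There are explicit chain systems with at most $2p^2$ vertices that are
\begin{enumerate}
\item[{\rm (i)}] $10$-admissible with $p^3$ edges;
\item[{\rm (ii)}] $11$-admissible with $p^{3-o(1)}$ edges.
\end{enumerate}
\end{prop}
\begin{proof}
Let $B\subseteq\F_p$. We form a star system whose centers are the lines $y=\beta x+\gamma$ with $\beta\in B$ and $\gamma\in\F_p$. The other side is $\F_p^2$, and each line is joined to its points. The chain at a line lists its points in the order $x=0,1,\dots,p-1$. There are $|B|p^2$ edges.

Two lines share at most one point, so there are no $4$-cycles. By \eqref{eq:star}, cycles of length at least $8$ have $2|Z|-s(Z)\ge12$. A $6$-cycle $Z$ is a triangle formed by three distinct lines. Its three points have distinct $x$-coordinates, which we view as integers in $\{0,\dots,p-1\}$. The number $s(Z)$ counts the pairs of these integers that differ by $1$. Hence $s(Z)\le2$ and $2|Z|-s(Z)\ge10$. Taking $B=\F_p$ proves (i).

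For (ii), take $B\subseteq[\frac{p-1}2]$ as in Lemma \ref{lem:behrend}. This set is also progression-free modulo $p$. Suppose that a $6$-cycle has $s(Z)=2$. Then its points have $x$-coordinates $x-1$, $x$ and $x+1$. Let $\beta$ and $\beta'$ be the slopes of the two lines through the middle point, and let $\beta''$ be the slope of the third line. Computing the difference of the $y$-coordinates of the two outer points in two ways gives $\beta+\beta'=2\beta''$. So $\beta=\beta'$, and the two lines through the middle point coincide. This contradiction shows that $s(Z)\le1$ and $2|Z|-s(Z)\ge11$.
\end{proof}

\subsection{Graphs of large girth with few short cycles}
For $N\ge3$, write $N=3m+e$ with $m\ge1$ and $e\in\{0,1,2\}$, and put
\[
g(N)=2\left\lfloor\frac{2N+4}3\right\rfloor=\begin{cases}4m+2&\mbox{if $e=0$,}\\ 4m+4&\mbox{if $e=1,2$.}\end{cases}
\]
The graphs below have essentially the same order and girth as those of Lazebnik, Ustimenko and Woldar \cite{LUW}. What we need in addition is the bound on the number of cycles.

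\begin{theorem}\label{thm:host}
For every $N\ge3$ and every prime power $D$, there is an explicit $D$-regular bipartite graph with between $\frac12D^{N-1}$ and $D^{N-1}$ vertices on each side and girth at least $g(N)$, in which, for every $w$, each edge lies on at most $2^wD^{w-N}$ cycles of length $w$.
\end{theorem}
\begin{proof}
Let $f\in\F_D[T]$ be an irreducible polynomial of degree $m$ with $f(0)\ne0$. Consider the group
\[
\Gamma=\SL_2\big(\F_D[T]/(f)\big)\times\F_D^{\,e}.
\]
Its order is $D^{m+e}(D^{2m}-1)$, which lies between $\frac12D^N$ and $D^N$. Let $\pi:\F_D^2\to\F_D^{\,e}$ be the projection to the first $e$ coordinates. For $x,y\in\F_D$, put
\[
u(x)=\left(\begin{pmatrix}1&x\\0&1\end{pmatrix},\pi(x,0)\right),\qquad
\ell(y)=\left(\begin{pmatrix}1&0\\Ty&1\end{pmatrix},\pi(0,y)\right).
\]
The images $U$ of $u$ and $V$ of $\ell$ are subgroups of order $D$ with trivial intersection. The two sides of our graph are $\Gamma/U$ and $\Gamma/V$, and each $\gamma\in\Gamma$ is an edge joining $\gamma U$ to $\gamma V$. This graph is simple and $D$-regular, and it has $|\Gamma|/D$ vertices on each side.

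Take a cycle of length $2j$ through the edge $\gamma$, and traverse it starting from $\gamma$ in the direction of $\gamma U$. Its successive edges are $\gamma$, $\gamma u(x_1)$, $\gamma u(x_1)\ell(y_1)$, and so on, where all $x_i$ and $y_i$ are nonzero and
\begin{equation}\label{eq:word}
u(x_1)\ell(y_1)\cdots u(x_j)\ell(y_j)=1.
\end{equation}
The sequence $(x_1,y_1,\dots,x_j,y_j)$ determines the cycle. So it suffices to show that \eqref{eq:word} has no solution in nonzero elements when $2j<g(N)$, and at most $2^{2j}D^{2j-N}$ such solutions otherwise.

We lift the product to the polynomial ring. For $0\le i\le j$, put
\[
\begin{pmatrix}A_i&B_i\\C_i&E_i\end{pmatrix}=\prod_{k=1}^i\begin{pmatrix}1&x_k\\0&1\end{pmatrix}\begin{pmatrix}1&0\\Ty_k&1\end{pmatrix}\in\SL_2(\F_D[T]).
\]
Then $A_0=E_0=1$, $B_0=C_0=0$, and
\begin{equation}\label{eq:rec}
\begin{aligned}
B_i&=B_{i-1}+x_iA_{i-1},&\qquad A_i&=A_{i-1}+Ty_iB_i,\\
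E_i&=E_{i-1}+x_iC_{i-1},&\qquad C_i&=C_{i-1}+Ty_iE_i.
\end{aligned}
\end{equation}
By induction, $\deg A_i=\deg C_i=i$ and $\deg B_i=\deg E_i=i-1$ for $i\ge1$. Comparing leading coefficients in \eqref{eq:rec}, we recover $y_i$ from $A_i$ and $B_i$, and then $A_{i-1}$, $x_i$ and $B_{i-1}$ in turn. Hence the pair $(A_j,B_j)$ determines the whole sequence. From now on we write $A,B,C,E$ for $A_j,B_j,C_j,E_j$. Induction on \eqref{eq:rec} also gives
\[
A\equiv E\equiv1\pmod T,\qquad B\equiv\sum_{i=1}^jx_i\pmod T,\qquad C\equiv T\sum_{i=1}^jy_i\pmod{T^2}.
\]

Now assume \eqref{eq:word}. Then $A\equiv E\equiv1$ and $B\equiv C\equiv0$ modulo $f$. Furthermore, $\sum x_i=0$ if $e\ge1$, and $\sum y_i=0$ if $e=2$. Since $T$ and $f$ are coprime, we obtain
\begin{equation}\label{eq:cong}
A\equiv E\equiv1\pmod{Tf},\qquad AE-1=BC\equiv0\pmod{T^{e+1}f^2}.
\end{equation}
The polynomial
\[
A+E-2=BC-(A-1)(E-1)
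\]
has degree exactly $j$. By \eqref{eq:cong}, it is divisible by $Tf^2$, and even by $T^2f^2$ if $e\ge1$. Therefore $j\ge2m+1$, and $j\ge2m+2$ if $e\ge1$. This says that $2j\ge g(N)$, which proves the bound on the girth. In particular $j\ge2m+e$.

It remains to count the solutions. The polynomial $E$ has degree $j-1$ and is congruent to $1$ modulo $Tf$, so there are at most $D^{j-m-1}$ choices for it. By \eqref{eq:cong}, $A$ is the inverse of $E$ modulo $T^{e+1}f^2$. This modulus has degree $2m+e+1\le j+1$ and $A$ has degree $j$, so there are at most $D^{j-2m-e}$ choices for $A$. Finally, $B$ divides $AE-1$, which has degree $2j-1$ and hence at most $2^{2j-1}$ monic divisors. So there are at most $2^{2j-1}D$ choices for $B$. The number of solutions is thus at most
\[
D^{j-m-1}\cdot D^{j-2m-e}\cdot2^{2j-1}D\le2^{2j}D^{2j-N}.\qedhere
\]
\end{proof}

We can now put everything together.

\begin{proof}[Proof of Theorem \ref{thm:main}]
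For (i), Bertrand's postulate gives a prime $p=\Theta(q)$ with $6dp\le q$. We apply Theorem \ref{thm:chain} to the systems of Propositions \ref{prop:seven} and \ref{prop:eight}. For (ii), we take a prime $p=\Theta(\sqrt q)$ with $6dp^2\le q$ and use Proposition \ref{prop:eleven} in the same way.

For (iii), note that $N\ge4$ because $d\ge12$. Let $D$ be the largest power of $2$ with $6dD^{N-1}\le q$, so that $D=\Theta_d(q^{1/(N-1)})$. The graph of Theorem \ref{thm:host} satisfies the hypotheses of Theorem \ref{thm:order} with $g=g(N)$ and $K=2^d$. We obtain a $d$-admissible chain system with at most $2D^{N-1}$ vertices and at least
\[
\tfrac12D^{N-1}\lfloor\epsilon D\rfloor=\Omega_d\big(q^{1+\frac1{N-1}}\big)
\]
edges. Theorem \ref{thm:chain} turns it into the required codes. All steps other than Theorem \ref{thm:order} take deterministic polynomial time.

Finally, checking the three residues modulo $3$ shows that $k+1+g(k)\ge\frac73(k+1)$ for all $k\ge3$. By the minimality of $N$, we have $d>N+g(N-1)\ge\frac73N$. Hence $\frac1{N-1}>\frac7{3d-7}$.
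\end{proof}

\begin{cor}
For every $d\ge7$, the exponent of $q$ in Theorem \ref{thm:main} is larger than the exponent $1+\frac1{t-1}$ of Proposition \ref{prop:gv}.
\end{cor}
\begin{proof}
For $d\le13$ this is read off from the table in Section 1. For $d\ge14$ we have $N<\frac{3d}7\le\frac{d-2}2\le t$.
\end{proof}

\begin{rmk}
If a $D$-regular graph has girth at least $2N$, then any two vertices are joined by at most one path of length $N-1$. So condition (b) of Theorem \ref{thm:order} holds automatically with $K=1$, and we may take any $d\le3N+1$. The incidence graphs of generalized hexagons \cite{Ben} have girth $12$ and $\Theta(D^5)$ vertices. They give length $\Omega(q^{6/5})$ for $d=18,19$, which is slightly better than Theorem \ref{thm:main}(iii).
\end{rmk}

\end{document}
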